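\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pdim}{proj.dim}
\DeclareMathOperator{\idim}{inj.dim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\Findim}{Fin.dim}
\DeclareMathOperator{\domdim}{dom.dim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ul}{\underline{\ell}}
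\newcommand{\leads}{\rightsquigarrow}

\title[Homological dimensions of higher Nakayama algebras]{Homological dimensions and Cartan determinants of higher Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest finite values of the homological dimensions of a cyclic
$d$-Nakayama algebra whose Kupisch series has length $n$. The finitistic
dimension is at most $d(d+1)(n-1)$, and for $n\geq2$ exactly one such algebra has
this number as its global dimension. For $d\geq2$ the dominant dimension, when
finite, is at most $d(n-1-\lfloor(n+d-1)/(d+2)\rfloor)$, which is again optimal.
We also give a closed formula for the Cartan determinant. It equals $1$ precisely
when the global dimension is finite, and for $d\geq2$ its only other values are
$0$, $2$ and $d+2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

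\section*{Introduction}

Two questions arise for any family of finite dimensional algebras. The first is
how large the homological dimensions of its members can be without being
infinite. The second is whether finiteness of the global dimension can be read
off from numerical data such as the Cartan matrix. There are few families for
which both questions have complete answers.

The Nakayama algebras are the standard example. Gustafson proved in \cite{Gus85}
that a Nakayama algebra with $n$ simple modules has global dimension either
infinite or at most $2n-2$, and that this value occurs; see \cite{MMZ20} for
refinements. Marczinzik proved in \cite{Mar18} that $2n-2$ is also the optimal
bound for the dominant dimension of a Nakayama algebra which is not
selfinjective. By a theorem of Burgess, Fuller, Voss and Zimmermann-Huisgen
\cite{BFVZ85}, the global dimension of a Nakayama algebra is finite if and only
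if its Cartan determinant is $1$. The combinatorics behind such results is that
of a selfmap of $\ZZ/n\ZZ$, introduced by Gustafson, whose graph is now called
the resolution quiver \cite{Rin13,She17}.

Building on \cite{Iya11,OT12}, Jasso and K\"ulshammer \cite{JK19} attached to
every Kupisch series $\ul=(\ell_0,\dots,\ell_{n-1})$ and every $d\geq1$ a
$d$-Nakayama algebra. These algebras have $d$-cluster-tilting modules, and for
$d=1$ they are the Nakayama algebras. They are among the main sources of
examples in higher Auslander--Reiten theory beyond global dimension $d$ and the
selfinjective case. Those of type $\mathbb{A}$ have acyclic quivers, so the two
questions above concern mainly those of type $\widetilde{\mathbb{A}}$, which we
call cyclic. For $d\geq2$ they usually have infinitely many indecomposable
modules, and one cannot argue by listing all syzygies as in the classical case.

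In this article we answer both questions for all cyclic higher Nakayama
algebras. The finitistic dimension, computed with arbitrary modules and on
either side, is at most $d(d+1)(n-1)$. For $n\geq2$ there is, up to rotation, a
single Kupisch series for which this number is the global dimension (Theorem
\ref{thm:findim}). For $d=1$ this is Gustafson's bound. The dominant dimension
does not follow the classical pattern: for $d\geq2$ its largest finite value is
\[
  d\left(n-1-\left\lfloor\frac{n+d-1}{d+2}\right\rfloor\right),
\]
which is less than the largest finite global dimension by a factor of at least
$d+1$ (Theorem \ref{thm:domdim}). Finally, we express the Cartan determinant as
a product over sets of roots of unity (Theorem \ref{thm:cartan}). It follows
that the criterion of \cite{BFVZ85} holds for every $d$, and that for $d\geq2$
the determinant takes at most four values.

The closest earlier work is that of Xing \cite{Xin23}, who extended resolution
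quivers to higher Nakayama algebras and showed that the singularity category of
such an algebra is the stable category of a selfinjective one. The idea of
passing to the periodic points of the resolution quiver is taken from there and
from \cite{Gus85,Rin13,She17}, and our criterion for finite global dimension
(Theorem \ref{thm:findim}(2)) is implicit in Xing's result. That finite global
dimension forces determinant $1$ follows from a theorem of Wilson on graded
algebras \cite{Wil83}. Global dimensions of certain acyclic higher Nakayama
algebras are computed in \cite{Xin26}. For $d\geq2$, the two optimal bounds, the
description of the extremal algebra, the determinant formula and the converse of
Wilson's theorem for this family are, as far as we know, new. All our results
are specific to higher Nakayama algebras; we make no claim about the Cartan
determinant conjecture in general.

Section \ref{sec:prelim} recalls the algebras and their interval modules in
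convenient coordinates and introduces three integers $m$, $h$ and $w$ attached
to the resolution quiver. Section \ref{sec:findim} treats the finitistic and the
global dimension, and Section \ref{sec:domdim} the dominant dimension. The
Cartan determinant is computed in Section \ref{sec:cartan}.

\section*{Conventions}

We work over an arbitrary field $\kk$ and write $D=\Hom_\kk(-,\kk)$. Modules are
right modules, and are finite dimensional unless we say otherwise. The big
finitistic dimension $\Findim A$ is the supremum of the projective dimensions of
all $A$-modules of finite projective dimension, finitely generated or not.
Intervals such as $(a,b]$ consist of integers, $\ZZ^d$ carries the product
order, and $\inf\emptyset=\infty$. The letters $d$ and $n$ denote positive
integers.

\section{Preliminaries}
\label{sec:prelim}

The material of the first two subsections is due to Jasso and K\"ulshammer, see
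Sections 2 and 4 of \cite{JK19}. We use strictly increasing tuples, and include
the short proofs so that the shifts of indices can be checked.

\subsection{The cyclic higher Nakayama algebras}

A \emph{Kupisch function of period $n$} is a non-decreasing map
$F\colon\ZZ\to\ZZ$ such that $F(x)<x$ and $F(x+n)=F(x)+n$ for all $x$. We write
\[
  c(x):=x-F(x)\qquad\text{and}\qquad G(v):=\max\{x\in\ZZ\mid F(x)\leq v\}.
\]
For $y,z\in\ZZ^d$ we write $z\leads y$ if
\[
  F(y_d)<z_1\leq y_1<z_2\leq y_2<\cdots<z_d\leq y_d,
\]
and we set
\[
  V:=\{y\in\ZZ^d\mid F(y_d)<y_1<\cdots<y_d\}.
\]
Since $F$ is non-decreasing, $u\leads y$ and $u\leq z\leq y$ imply that $z\in V$
and $u\leads z\leads y$. Hence the following composition law is associative.

\begin{definition}
  The category $\mathcal{A}(F)$ has $V$ as its set of objects. The space of
  morphisms from $z$ to $y$ has a basis consisting of one element $f_{yz}$ if
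  $z\leads y$, and is zero otherwise. The composite $f_{yz}f_{zu}$ is $f_{yu}$
  if $u\leads y$, and is zero otherwise. Let $\sigma$ be the automorphism given
  by translation by $(1,\dots,1)$, viewed as a map on $\ZZ^d$; its $n$-th power
  preserves $\mathcal{A}(F)$. We denote by $\Lambda(F)$ the orbit category
  $\mathcal{A}(F)/\sigma^n$, regarded as a finite dimensional algebra.
\end{definition}

A \emph{cyclic Kupisch series of length $n$} is a family
$\ul=(\ell_i)_{i\in\ZZ/n\ZZ}$ of integers with $2\leq\ell_i\leq\ell_{i-1}+1$.
The formula
\begin{equation}
  \label{eq:c}
  c(x)=\ell_{x-d}+d-1
\end{equation}
gives a bijection between these series and the Kupisch functions of period $n$
with $c(x)\geq d+1$ for all $x$.

\begin{definition}
  The \emph{cyclic $d$-Nakayama algebra with Kupisch series $\ul$} is
  $\widetilde{A}^{(d)}_{\ul}:=\Lambda(F)$, where $F$ is given by \eqref{eq:c}.
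\end{definition}

\begin{remark}
  For $d=1$ this is the usual Nakayama algebra. For $d\geq2$ the substitution
  $y_j=\lambda_j+j$ identifies $V$ with the set of tuples
  $\lambda_1\leq\cdots\leq\lambda_d$ such that
  $\lambda_d-\lambda_1+1\leq\ell_{\lambda_d}$. Moreover, $z\leads y$ holds if and
  only if $z\leq y$ and every point of $\ZZ^d$ between $z$ and $y$ lies in $V$.
  Thus we recover the definition by idempotent quotients in \cite{JK19}.
\end{remark}

\begin{lemma}
  \label{lem:op}
  The opposite of a cyclic $d$-Nakayama algebra with Kupisch series of length
  $n$ is again such an algebra.
\end{lemma}
\begin{proof}
  Put $F'(x):=-G(-x-1)-1$. This is a Kupisch function of period $n$, and
  $F'(x)\leq x-d-1$ because $G(v)\geq v+d+1$. Put $y':=(-y_d,\dots,-y_1)$. The
  inequality $F(y_d)<z_1$ is equivalent to $F'(z'_d)<y'_1$. Hence $z\leads y$
  holds for $F$ if and only if $y'\leads z'$ holds for $F'$, and therefore
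  $\Lambda(F)^\op\cong\Lambda(F')$.
\end{proof}

\subsection{Interval modules}

Let $F$ be any Kupisch function of period $n$. The finite dimensional
$\mathcal{A}(F)$-modules are the $\ZZ$-graded $\Lambda(F)$-modules. Forgetting
the grading is exact and preserves simple modules, projective covers and
injective envelopes. We therefore compute over $\mathcal{A}(F)$ and use the same
symbols for the resulting $\Lambda(F)$-modules. The simple, projective and
injective modules at $y\in V$ are denoted by $S_y$, $P_y$ and $I_y$.

\begin{notation}
  Let
  \[
    X:=\{x=(x_0,\dots,x_d)\in\ZZ^{d+1}\mid F(x_d)\leq x_0<x_1<\cdots<x_d\}.
  \]
  For $x\in X$ the box $B(x):=\prod_{j=1}^d(x_{j-1},x_j]$ is contained in $V$,
  and any two of its points $z\leq y$ satisfy $z\leads y$. The \emph{interval
  module} $M(x)$ takes the value $\kk$ on $B(x)$ and zero elsewhere, with
  identity maps between the points of the box. We define $M[K]$ in the same way
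  for a smaller box $K\subseteq B(x)$.

  An integer $v$ is \emph{flat} if $F(v+1)=F(v)$, and \emph{steep} if
  $F(v+1)\geq F(v)+2$.
\end{notation}

\begin{lemma}
  \label{lem:projinj}
  The following statements hold.
  \begin{enumerate}
  \item $P_y=M(F(y_d),y_1,\dots,y_d)$ and $I_z=M(z_1-1,\dots,z_d-1,G(z_1-1))$.
  \item $M(x)$ is projective if and only if $x_0=F(x_d)$, and injective if and
    only if $x_0<F(x_d+1)$.
  \item $P_y$ is injective if and only if $y_d$ is not flat.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The boxes in (1) are the sets $\{z\mid z\leads y\}$ and $\{y\mid z\leads y\}$.
  The module $M(x)$ has simple top at $(x_1,\dots,x_d)$ and simple socle at
  $(x_0+1,\dots,x_{d-1}+1)$, so (2) follows from (1). Statement (3) follows from
  (1) and (2).
\end{proof}

If $c$ is constant there are no flat integers, and $\Lambda(F)$ is
selfinjective. If $c$ is not constant there are both flat and steep integers,
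because $F$ increases by $n$ over a period. In that case
$\widetilde{A}^{(d)}_{\ul}$ is not selfinjective, since \eqref{eq:c} ensures
that every integer is the last entry of some $y\in V$.

\begin{notation}
  We extend $x\in X$ to a non-decreasing sequence $(x_j)_{j\leq d}$ by the rule
  $x_{j-d-1}:=F(x_j)$, and put
  \[
    t(x):=\inf\{t\geq0\mid x_{-t-1}=x_{-t}\},\qquad
    x[t]:=(x_{-t},\dots,x_{d-t}).
  \]
  Note that $x[t]\in X$ for $t\leq t(x)$. For $0\leq j\leq d$ we also put
  \[
    s_j(x):=\inf\{s\geq0\mid F^s(x_{j-1})=F^s(x_j)\}.
  \]
  Writing $-t=j-(d+1)s$ with $0\leq j\leq d$, we obtain
  \begin{equation}
    \label{eq:t}
    t(x)=\min_{0\leq j\leq d}\bigl((d+1)s_j(x)-j\bigr).
  \end{equation}
\end{notation}

\begin{proposition}
  \label{prop:resolution}
  Let $x\in X$. Then $\pdim M(x)=d\cdot t(x)$. Let $0\leq p\leq\pdim M(x)$ and
  $t=\lfloor p/d\rfloor$. The term of degree $p$ in the minimal projective
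  resolution of $M(x)$ is $P_y$, where $y$ is obtained from $x[t]$ by deleting
  an entry other than the last one. In particular $y_d=x_{d-t}$.
\end{proposition}
\begin{proof}
  If $t(x)=0$, then $M(x)=P_{(x_1,\dots,x_d)}$. Otherwise the tuple
  $u=(u_0,\dots,u_{d+1}):=(F(x_d),x_0,\dots,x_d)$ is strictly increasing. Let
  $u^i\in X$ be obtained by deleting $u_i$, and consider the non-empty boxes
  \[
    K_i:=\prod_{j\leq i}(u_{j-1},u_j]\times\prod_{j>i}(u_j,u_{j+1}],
    \qquad 0\leq i\leq d.
  \]
  Then $K_0=B(x)$ and $K_d=B(x[1])$. For $1\leq i\leq d$, cutting the $i$-th
  side of $B(u^i)$ at $u_i$ divides this box into a lower part $K_i$ and an
  upper part $K_{i-1}$. This gives an exact sequence
  \[
    0\to M[K_i]\to M(u^i)\to M[K_{i-1}]\to0.
  \]
  Its middle term is the indecomposable projective module at the vertex obtained
  from $x$ by deleting $x_{i-1}$, so it is a projective cover. Hence these are
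  the first $d$ steps of the minimal resolution, and $\Omega^dM(x)\cong M(x[1])$.
  The claim follows by iteration.
\end{proof}

\subsection{The resolution quiver}

\begin{setting}
  For the rest of the article we fix a cyclic Kupisch series $\ul$ of length $n$,
  the function $F$ given by \eqref{eq:c}, and the algebra
  $\Lambda:=\widetilde{A}^{(d)}_{\ul}$.
\end{setting}

The map $F$ induces a selfmap $\overline{F}$ of $\ZZ/n\ZZ$, whose graph is the
\emph{resolution quiver}. Let $m$ be the number of periodic points of
$\overline{F}$, and let $\Gamma\subseteq\ZZ$ be their preimage. Let $h$ be the
least integer $h\geq0$ with $F^h(\ZZ)\subseteq\Gamma$. Then
\[
  h\leq n-m\leq n-1,
\]
and $h=0$ if and only if $\ul$ is constant.

Since $\overline{F}$ permutes its periodic points, $F$ restricts to an
increasing bijection of $\Gamma$. If we list the elements of $\Gamma$ in
increasing order as $(\gamma_i)_{i\in\ZZ}$, there is therefore an integer
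$w\geq1$ with
\[
  \gamma_{i+m}=\gamma_i+n\qquad\text{and}\qquad F(\gamma_i)=\gamma_{i-w}.
\]
We call $w$ the \emph{weight}. Summing $c(\gamma_i)=\gamma_i-\gamma_{i-w}$ over
a period gives
\begin{equation}
  \label{eq:w}
  w=\frac1n\sum_{i=1}^m c(\gamma_i).
\end{equation}

\begin{notation}
  A vertex $y\in V$ is a \emph{core vertex} if all its entries lie in $\Gamma$.
  We denote by $e\in\Lambda$ the idempotent corresponding to the core vertices.
\end{notation}

\begin{lemma}
  \label{lem:core}
  We have $e\Lambda e\cong\Lambda(F_w)$, where $F_w(i):=i-w$ is regarded as a
  Kupisch function of period $m$. In particular, $e\Lambda e$ is selfinjective
  or zero.
\end{lemma}
\begin{proof}
  The relation $\leads$ between tuples with entries in $\Gamma$ involves only
  the order of $\Gamma$ and the restriction of $F$ to $\Gamma$. The bijection
  $\gamma_i\mapsto i$ turns $F$ into $F_w$, and translation by $n$ into
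  translation by $m$. The last claim follows from Lemma \ref{lem:projinj}(3).
\end{proof}

\section{The finitistic and the global dimension}
\label{sec:findim}

This section is devoted to the following extension of Gustafson's theorem.

\begin{theorem}
  \label{thm:findim}
  The following statements hold.
  \begin{enumerate}
  \item $\Findim\Lambda\leq d(d+1)h$. In particular, both $\Findim\Lambda$ and
    $\Findim\Lambda^\op$ are at most $d(d+1)(n-1)$.
  \item The global dimension of $\Lambda$ is finite if and only if $w\leq d$. In
    this case it equals $d\cdot\max_{x\in X}t(x)$.
  \item Let $n\geq2$. Then $\gldim\Lambda=d(d+1)(n-1)$ if and only if $\ul$ is a
    rotation of
    \[
      \bigl(d(n-1)+1,\ d(n-1)+2,\ \dots,\ d(n-1)+2\bigr).
    \]
  \end{enumerate}
\end{theorem}

Proposition \ref{prop:resolution} concerns only interval modules. To reach
arbitrary modules we bound the injective dimensions of the simple modules
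outside the core.

\begin{lemma}
  \label{lem:generation}
  Let $\mathcal{C}$ be a class of $\Lambda$-modules which contains every
  interval module, and which contains the third term of a short exact sequence
  whenever it contains the other two. Then $\mathcal{C}$ contains every module.
\end{lemma}
\begin{proof}
  It suffices to show that $S_y\in\mathcal{C}$ for all $y\in V$. We use
  induction on $\sum_j(y_j-y_1)$. The module $M(y_1-1,y_1,\dots,y_d)$ has top
  $S_y$. The composition factors $S_z$ of its radical satisfy $z_1=y_1$,
  $z\leq y$ and $z\neq y$. Hence the radical lies in $\mathcal{C}$, and so does
  $S_y$.
\end{proof}

\begin{proposition}
  \label{prop:injdim}
  If $z\in V$ is not a core vertex, then $\idim S_z<d(d+1)h$.
\end{proposition}
\begin{proof}
  Put $N:=d(d+1)h$. Let $x\in X$ and $p\geq N$. Then
  $t:=\lfloor p/d\rfloor\geq(d+1)h$, so every entry of $x[t]$ lies in
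  $F^h(\ZZ)\subseteq\Gamma$. By Proposition \ref{prop:resolution}, the term of
  degree $p$ in the minimal resolution of $M(x)$ is zero or is the projective
  module at a core vertex. Therefore
  \begin{equation}
    \label{eq:ext}
    \Ext^p_\Lambda(M(x),S_z)=0\qquad\text{for all }x\in X\text{ and }p\geq N.
  \end{equation}
  By Lemma \ref{lem:generation}, every module $Y$ satisfies
  $\Ext_\Lambda^p(Y,S_z)=0$ for large $p$. Taking for $Y$ the direct sum of the
  simple modules, we see that $r:=\idim S_z$ is finite.

  Choose $Y$ with $\Ext^r_\Lambda(Y,S_z)\neq0$ and embed it into an injective
  module $I$. As $\Ext_\Lambda^{r+1}(I/Y,S_z)=0$, the map
  $\Ext^r_\Lambda(I,S_z)\to\Ext^r_\Lambda(Y,S_z)$ is surjective. The module $I$
  is a direct sum of interval modules by Lemma \ref{lem:projinj}, so
  \eqref{eq:ext} gives $r<N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:findim}]
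  (1) Let $Y$ be a possibly infinite dimensional module of finite projective
  dimension $p>d(d+1)h$, with minimal projective resolution $Q_\bullet$. By
  Proposition \ref{prop:injdim}, both $Q_p$ and $Q_{p-1}$ are direct sums of
  projective modules at core vertices. The induced monomorphism
  $Q_pe\to Q_{p-1}e$ of projective $e\Lambda e$-modules splits, by Lemma
  \ref{lem:core}. The functor $Q\mapsto Qe$ is fully faithful on direct sums of
  summands of $e\Lambda$, so $Q_p\to Q_{p-1}$ splits as well. This contradicts
  minimality. The remaining claims follow from $h\leq n-1$ and Lemma
  \ref{lem:op}.

  (2) Suppose that $w\geq d+1$ and put $x:=(\gamma_0,\dots,\gamma_d)$. Then
  $x_{-1}=\gamma_{d-w}<x_0$. Since $F$ is injective on $\Gamma$, every $s_j(x)$
  is infinite, and $\pdim M(x)=\infty$ by \eqref{eq:t}.

  Suppose that $w\leq d$ and let $x\in X$. The integers
  \begin{equation}
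    \label{eq:chain}
    F^h(x_{-1})\leq F^h(x_0)\leq\cdots\leq F^h(x_d)
  \end{equation}
  lie in $\Gamma$. The first is the image of the last under $F$, so they are $w$
  steps apart in $\Gamma$. Hence one of these $d+1$ inequalities is an equality,
  and $t(x)$ is finite. Lemma \ref{lem:generation} now shows that every module
  has finite projective dimension. A finite global dimension is attained by an
  injective module, hence by an interval module. The formula follows from
  Proposition \ref{prop:resolution}.

  (3) We divide the argument into two steps.

  \emph{Step 1: The bound is attained.} After a rotation, the given Kupisch
  series corresponds to the function $F$ for which $\widetilde{F}:=F+dn$ is
  \[
    \widetilde{F}(v)=\begin{cases}v&\text{if }n\mid v,\\
      v-1&\text{otherwise.}\end{cases}
  \]
  Here $\Gamma=n\ZZ$ and $w=d$, so the global dimension is finite. Consider
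  $x:=(n-1,n,2n,\dots,dn)$, for which $x_{-1}=0$. The map $\widetilde{F}$ fixes
  $x_{-1}$ and $x_1,\dots,x_d$, and it takes $n-1$ steps to move $x_0$ to $0$.
  Hence $s_0(x)=n-1$, while $s_j(x)=\infty$ for $j\geq1$. By \eqref{eq:t} we get
  $\pdim M(x)=d(d+1)(n-1)$, and (1) shows that this is the global dimension.

  \emph{Step 2: No other series attains it.} Suppose that
  $\gldim\Lambda=d(d+1)(n-1)$. Then $h=n-1$ by (1), and so $m=1$. By (2) there is
  $x\in X$ with $t(x)=(d+1)(n-1)$. Since $F$ is injective on $\Gamma$, each
  $s_j(x)$ is either infinite or at most $h$. Thus \eqref{eq:t} forces
  $s_0(x)=n-1$ and $s_j(x)=\infty$ for $j\geq1$.

  In \eqref{eq:chain} the first inequality is therefore an equality and the
  others are strict, whence $w\geq d$. By (2) we have $w=d$. After a rotation we
  may assume that $\Gamma=n\ZZ$. Then $\widetilde{F}:=F+dn$ is a non-decreasing
  selfmap of $[0,n]$ which fixes both endpoints.

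  As $h=n-1$, some orbit of $\widetilde{F}$ passes through all $n-1$ interior
  points before it reaches an endpoint. Orbits of a non-decreasing map are
  monotone. Hence either $\widetilde{F}(v)=v-1$ for all $0<v<n$, or
  $\widetilde{F}(v)=v+1$ for all $0<v<n$. The first case is the one of Step 1.

  In the second case no element of $\Gamma$ is flat. But
  $\gamma:=F^{n-2}(x_{-1})=F^{n-1}(x_d)$ lies in $\Gamma$, and $s_0(x)=n-1$
  means that $v:=F^{n-2}(x_0)$ satisfies $v>\gamma$ and $F(v)=F(\gamma)$. Thus
  $\gamma$ is flat, a contradiction.
\end{proof}

\begin{remark}
  Part (1) also bounds the injective dimension of $\Lambda$ on either side,
  whenever it is finite. The bound on $\Findim\Lambda$ is attained by algebras
  of infinite global dimension too. For this, let $w>d$, put
  $F:=\widetilde{F}-wn$ with $\widetilde{F}$ as in Step 1, and use the tuple
  $(n-1,n,\dots,(d-1)n,wn)$.
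\end{remark}

For a fixed Kupisch series, infinite global dimension occurs only for small $d$
or in the selfinjective case.

\begin{corollary}
  \label{cor:larged}
  Suppose that $\ul$ is not constant and put $L:=\max\ul$. If
  $d\geq(n-1)(L-2)$, then $\widetilde{A}^{(d)}_{\ul}$ has finite global
  dimension.
\end{corollary}
\begin{proof}
  We have $m\leq n-1$, so \eqref{eq:w} gives $nw\leq(n-1)(L+d-1)$. The
  hypothesis says that the right-hand side is less than $n(d+1)$. Hence
  $w\leq d$.
\end{proof}

\section{The dominant dimension}
\label{sec:domdim}

The dominant dimension of an algebra agrees with that of its opposite
\cite{Mue68}. Thus $\domdim\Lambda$ is the least degree in which the minimal
projective resolution of $D\Lambda$ has a term that is not injective. We use the
function
\[
  \varphi(r):=r-\left\lfloor\frac{r+d}{d+2}\right\rfloor,\qquad r\geq0.
\]
It is non-decreasing and satisfies
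\begin{equation}
  \label{eq:phi}
  \begin{gathered}
    \varphi(0)=0,\qquad\varphi(1)=1,\qquad
    \varphi(r)=r-1\quad(2\leq r\leq d+1),\\
    \varphi(r+d+2)=\varphi(r)+d+1.
  \end{gathered}
\end{equation}

\begin{theorem}
  \label{thm:domdim}
  Let $d\geq2$ and suppose that $\Lambda$ is not selfinjective. Then
  $\domdim\Lambda$ is a positive multiple of $d$, and
  \[
    \domdim\Lambda\leq d\cdot\varphi(n-1)
    =d\left(n-1-\left\lfloor\frac{n+d-1}{d+2}\right\rfloor\right).
  \]
  For every $n\geq2$, equality holds for $\ul=(2,3,\dots,3)$.
\end{theorem}

We first translate the problem into the combinatorics of $F$. By Lemma
\ref{lem:projinj}, the indecomposable injective modules which are not projective
are the $M(x)$ with $x$ in
\[
  X^\circ:=\{x\in X\mid F(x_d)<x_0<F(x_d+1)\}.
\]

\begin{lemma}
  \label{lem:domdim}
  We have
  \[
    \domdim\Lambda=d\cdot\inf\{t\geq0\mid x_{d-t}\text{ is flat for some }
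    x\in X^\circ\}.
  \]
\end{lemma}
\begin{proof}
  Let $x\in X^\circ$ and $t\leq t(x)$. By Proposition \ref{prop:resolution} and
  Lemma \ref{lem:projinj}(3), the non-zero terms of degrees $dt,\dots,dt+d-1$ in
  the minimal resolution of $M(x)$ fail to be injective exactly when $x_{d-t}$
  is flat.

  It remains to see that values $t>t(x)$ do not affect the infimum. If
  $t=t(x)$ is finite, then $t\geq1$, and $x_{d-t}<x_{d-t+1}$ are entries of
  $x[t-1]$. Their images under $F$ are $x_{-t-1}$ and $x_{-t}$, which coincide.
  So $x_{d-t}$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domdim}]
  For $x\in X^\circ$ the entry $x_d$ is steep, hence not flat. The first claim
  therefore follows from Lemma \ref{lem:domdim} once the bound is proved.

  \emph{Step 1: The upper bound.} Choose a flat integer $z$ and a steep integer
  $u>z$ with $u-z$ minimal. No integer strictly between them is flat or steep.
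  Since $z+n$ is flat, we have $u-z\leq n-1$. The function $c$ takes a constant
  value $a$ on $(z,u]$, and $a\geq c(u+1)+1\geq d+2$ because $u$ is steep.

  Write $u-z=qa+r$ with $0\leq r<a$. Then $F^q(u-r)=z$. Put
  \[
    \rho:=\begin{cases}
      0&\text{if }r=0,\\
      \max(1,\,r-a+d+1)&\text{if }0<r<a-1,\\
      d&\text{if }r=a-1.
    \end{cases}
  \]
  In the middle case $1\leq\rho\leq d-1$, since $d\geq2$, and moreover
  $\rho\leq r$ and $d-\rho\leq a-1-r$. Hence in all cases there is a strictly
  increasing tuple $x$ with
  \[
    x_0=u-a+1,\qquad x_{d-\rho}=u-r,\qquad x_d=u.
  \]
  As $x_0=F(u)+1$ and $u$ is steep, $x$ belongs to $X^\circ$. For
  $t:=q(d+1)+\rho$ the entry $x_{d-t}=z$ is flat.

  If $r\geq1$, then $a\geq d+2$ implies $\rho\leq\max(1,\min(r-1,d))$. By
  \eqref{eq:phi} we conclude that $\rho\leq\varphi(r)$ for every $r$. Therefore
  \[
    t\leq q(d+1)+\varphi(r)=\varphi(q(d+2)+r)\leq\varphi(u-z)\leq\varphi(n-1),
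  \]
  and Lemma \ref{lem:domdim} gives the bound.

  \emph{Step 2: Equality for $(2,3,\dots,3)$.} After a rotation, $c(v)=d+1$ if
  $n\mid v$ and $c(v)=d+2$ otherwise. The flat integers are the multiples of
  $n$, and the steep ones are those congruent to $-1$. Up to translation by $n$,
  every $x\in X^\circ$ thus has $x_d=n-1$ and $x_0=x_d-(d+1)$.

  Let $t$ be minimal with $x_{d-t}\leq0$. The entries $x_{d-t'}$ with $t'<t$ lie
  in $[1,n-1]$, so they are not flat and $F$ subtracts $d+2$ from each of them.
  It suffices to show that $t\geq\varphi(n-1)$.

  Write $t=q(d+1)+\rho$ with $0\leq\rho\leq d$. Put $r:=0$ if $\rho=0$ and
  $r:=\rho+1$ otherwise, so that $\varphi(r)=\rho$. The tuple $x$ omits exactly
  one integer of $[x_0,x_d]$, whence $x_{d-\rho}\geq n-1-r$. Consequently
  \[
    0\geq x_{d-t}=x_{d-\rho}-q(d+2)\geq n-1-r-q(d+2).
  \]
  It follows that $\varphi(n-1)\leq\varphi(q(d+2)+r)=q(d+1)+\rho=t$.
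\end{proof}

\begin{remark}
  The theorem fails for $d=1$, where the optimal bound is $2n-2$ \cite{Mar18}.
  The difference comes from the middle case in Step 1. When $d\geq2$, every
  integer between $x_0$ and $x_d$ is an entry of some tuple in $X^\circ$ with
  the same endpoints. When $d=1$, the tuples have no interior entries.
\end{remark}

\section{The Cartan determinant}
\label{sec:cartan}

Let $C_\Lambda$ be the Cartan matrix of $\Lambda$. We denote by $\mu_w$ the group
of complex $w$-th roots of unity, and for $I\subseteq\mu_w$ we put
$\omega_I:=\prod_{\omega\in I}\omega$.

\begin{theorem}
  \label{thm:cartan}
  The following statements hold.
  \begin{enumerate}
  \item We have
    \[
      \det C_\Lambda=
      \prod_{\substack{I\subseteq\mu_w\setminus\{1\}\\|I|=d}}(1-\omega_I^m).
    \]
  \item If $d\geq2$, then
    \[
      \det C_\Lambda=\begin{cases}
        1&\text{if }w\leq d,\\
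        2&\text{if }w=d+1\text{ and }dm\text{ is odd},\\
        d+2&\text{if }w=d+2\text{ and }\gcd(w,2m)=1,\\
        0&\text{otherwise.}
      \end{cases}
    \]
  \item The algebra $\Lambda$ has finite global dimension if and only if
    $\det C_\Lambda=1$.
  \end{enumerate}
\end{theorem}

The proof has two parts. We first discard the vertices outside the core, using a
grading in the manner of \cite{Wil83}. We then diagonalise the Cartan matrix of
the core.

\subsection{Reduction to the core}

\begin{proposition}
  \label{prop:reduction}
  We have $\det C_\Lambda=\det C_{e\Lambda e}$, where the determinant of the
  empty matrix is $1$.
\end{proposition}
\begin{proof}
  Put $|y|:=\sum_jy_j$ and give $f_{yz}$ the degree $|y|-|z|$. This makes
  $\Lambda$ a non-negatively graded algebra whose degree zero part is spanned by
  the vertex idempotents. Let $C(q)$ be the graded Cartan matrix, whose entry in
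  row $z$ and column $y$ is the Hilbert series of $\Hom_\Lambda(P_z,P_y)$. Then
  $C(0)$ is the identity matrix.

  The inverse $E(q)$ of $C(q)$ over $\ZZ[[q]]$ is computed by minimal graded
  resolutions. Its entry in row $z$ and column $y$ is the alternating sum of the
  graded multiplicities of $P_z$ in the resolution of $S_y$. By Proposition
  \ref{prop:injdim}, this entry is a polynomial if $z$ is not a core vertex.

  Write both matrices in block form, with index $1$ for the core vertices and
  index $2$ for the others. For an integer $v$ let $v^+$ be the least element of
  $\Gamma$ with $v\leq v^+$, and extend this notation entrywise to tuples. If $y$
  is a core vertex, then $F(y_d),y_1,\dots,y_d$ all lie in $\Gamma$. Hence
  \[
    z\leads y\quad\Longleftrightarrow\quad z^+\leads y.
  \]
  Row $z$ of the block $C_{21}$ is therefore zero if $z^+\notin V$. Otherwise it
  is $q^{|z^+|-|z|}$ times row $z^+$ of $C_{11}$. Thus $C_{21}=\Pi C_{11}$ for a
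  matrix $\Pi$ over $\ZZ[q]$, and the Schur complement
  \[
    U:=C_{22}-C_{21}C_{11}^{-1}C_{12}=C_{22}-\Pi C_{12}
  \]
  has entries in $\ZZ[q]$. So does its inverse $E_{22}$. Hence $\det U$ is a
  unit of $\ZZ[q]$, and it equals $1$ because $U(0)$ is the identity. We obtain
  $\det C(q)=\det C_{11}(q)$. Now put $q=1$.
\end{proof}

\subsection{The selfinjective case}

We identify the Grothendieck group of $\mathcal{A}(F_w)$ with an exterior power.
This device is familiar from the quantum cohomology of Grassmannians, see for
example \cite{Pos05}.

\begin{proposition}
  \label{prop:selfinjective}
  Regard $F_w(i)=i-w$ as a Kupisch function of period $m$. The Cartan
  determinant of $\Lambda(F_w)$ is the product in Theorem \ref{thm:cartan}(1).
\end{proposition}
\begin{proof}
  If $w<d$, then the algebra is zero and the product is empty. Assume that
  $w\geq d$. Let $K$ be the complex vector space with basis
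  \[
    V_w:=\{y\in\ZZ^d\mid y_d-w<y_1<\cdots<y_d\},
  \]
  and let $\mathsf{C}\colon K\to K$ be the Cartan map
  $y\mapsto\sum_{z\leads y}z$. It commutes with the translation $\sigma$.

  \emph{Step 1: A polynomial which computes the determinant.} Put
  $u:=\sigma^{-1}$. Then $K$ is a free $\CC[u^{\pm1}]$-module on the finitely
  many $y\in V_w$ with $y_d=0$. Since $z\leads y$ implies $z\leq y$, the matrix
  of $\mathsf{C}$ in this basis has entries in $\CC[u]$ and is unitriangular at
  $u=0$. Its determinant $\Delta(u)$ is thus a polynomial with $\Delta(0)=1$.
  The Cartan matrix of $\Lambda(F_w)$ is the matrix of the map induced by
  $\mathsf{C}$ on $K/(u^m-1)K$, so
  \begin{equation}
    \label{eq:delta}
    \det C_{\Lambda(F_w)}=\prod_{\eta^m=1}\Delta(\eta).
  \end{equation}

  \emph{Step 2: The Cartan map as an exterior power.} Put $W:=\CC[\xi^{\pm1}]$.
  It is free of rank $w$ over $R:=\CC[\zeta^{\pm1}]$, where $\zeta:=\xi^w$. The
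  assignment
  \[
    y\longmapsto\xi^{y_1}\wedge\cdots\wedge\xi^{y_d}
  \]
  identifies $K$ with $\bigwedge^d_RW$. Indeed, the elements of $V_w$ with a
  given set $J$ of residues modulo $w$ are the tuples of $d$ consecutive
  elements of $J+w\ZZ$. Passing from one such tuple to the next multiplies the
  wedge by $\pm\zeta$.

  Under this identification $\sigma$ becomes $\bigwedge^d\xi$. With
  $y_0:=y_d-w$ we have
  \[
    \mathsf{C}(y)=\bigwedge_{j=1}^d\ \sum_{y_{j-1}<i\leq y_j}\xi^i.
  \]
  Put $T:=\bigwedge^d(1-\xi^{-1})$. Since $\xi^{y_0}=\zeta^{-1}\xi^{y_d}$, we
  obtain
  \[
    T\mathsf{C}(y)=\bigwedge_{j=1}^d(\xi^{y_j}-\xi^{y_{j-1}})
    =(1-\zeta^{-1})\,\xi^{y_1}\wedge\cdots\wedge\xi^{y_d}.
  \]
  The map $T$ is $R$-linear and becomes invertible over the fraction field of
  $R$. Therefore $\mathsf{C}=(1-\zeta^{-1})T^{-1}$. In particular $\mathsf{C}$
  is $R$-linear, and its cokernel is annihilated by $1-\zeta^{-1}$.

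  \emph{Step 3: The cokernel.} By Step 2 we may compute the cokernel after
  extending scalars to $\widehat{R}:=\CC[[\zeta-1]]$. The module
  $W\otimes_R\widehat{R}$ has a basis $(b_\omega)_{\omega\in\mu_w}$ in which
  $\xi$ acts diagonally by $\omega\zeta^{1/w}$. On the wedge $b_I$ of the basis
  vectors indexed by a $d$-element subset $I\subseteq\mu_w$, the map
  $\mathsf{C}$ is multiplication by
  \[
    \frac{1-\zeta^{-1}}{\prod_{\omega\in I}(1-\omega^{-1}\zeta^{-1/w})}.
  \]
  This is a unit of $\widehat{R}$ if $1\in I$, and a generator of the maximal
  ideal otherwise. The cokernel thus has a $\CC$-basis consisting of the classes
  of the $b_I$ with $1\notin I$, and $\sigma$ acts on the class of $b_I$ by
  $\omega_I$.

  Up to a unit of $\CC[u^{\pm1}]$, the polynomial $\Delta$ is the characteristic
  polynomial of $u$ on this cokernel. Since $\Delta(0)=1$, we conclude that
  $\Delta(u)=\prod_I(1-\omega_Iu)$, where $I$ runs through the $d$-element
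  subsets of $\mu_w\setminus\{1\}$. Substituting in \eqref{eq:delta} gives the
  claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cartan}]
  (1) Combine Lemma \ref{lem:core} with Propositions \ref{prop:reduction} and
  \ref{prop:selfinjective}.

  (2) We use two standard facts. The product of all elements of $\mu_w$ is
  $(-1)^{w-1}$. The product $\prod_{\omega\neq1}(1-\omega^m)$ equals $w$ if
  $\gcd(m,w)=1$ and is zero otherwise.

  If $w\leq d$, the product in (1) is empty. If $w=d+1$, it has the single factor
  $1-(-1)^{dm}$.

  If $w=d+2$, the sets $I$ are the sets $\mu_w\setminus\{1,\omega\}$ with
  $\omega\neq1$, and $\omega_I=(-1)^{w-1}\omega^{-1}$. For even $w$ the factor
  corresponding to $\omega=-1$ vanishes. For odd $w$ the product is
  $\prod_{\omega\neq1}(1-\omega^m)$.

  Finally, let $w\geq d+3$ and put $b:=w-1-d\geq2$. The sums of the $d$-element
  subsets of $\{1,\dots,w-1\}$ fill an interval of $db+1$ consecutive integers.
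  As $d,b\geq2$, we have $db+1\geq d+b+1=w$, so one of these sums is divisible
  by $w$. Hence $\omega_I=1$ for some $I$, and the product vanishes.

  (3) For $d=1$ the product in (1) is $w$ or $0$, and it is $1$ exactly when
  $w=1$. Together with (2), this shows that $\det C_\Lambda=1$ if and only if
  $w\leq d$. Now apply Theorem \ref{thm:findim}(2).
\end{proof}

\begin{example}
  Let $n=2$ and $\ul=(a,a+1)$ with $a\geq2$. The function $c$ takes the values
  $a+d-1$ and $a+d$. The residue class on which $c$ is even is fixed by
  $\overline{F}$, and the other class is mapped to it. Hence $m=h=1$ and
  $w=\lfloor(a+d)/2\rfloor$.

  The global dimension is finite if and only if $a\leq d+1$, so the bound in
  Corollary \ref{cor:larged} cannot be improved for $n=2$. It takes its largest
  finite value $d(d+1)$ exactly when $a=d+1$. The dominant dimension is $d$ for
  every $a$ and every $d\geq2$. For $d=3$ the Cartan determinant is $1$ if
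  $a\leq4$, it is $2$ if $a\in\{5,6\}$, it is $5$ if $a\in\{7,8\}$, and it
  vanishes if $a\geq9$. Thus all four values in Theorem \ref{thm:cartan}(2)
  occur.
\end{example}

\end{document}
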